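\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\prob}[1]{\operatorname{Pr}\left[#1\right]}
\newcommand{\ex}[1]{\operatorname{E}\left[#1\right]}

\title{Prophet Secretary by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selling an item online is a stopping problem: offers are seen one at a time, and only one can be taken. For independent offers in an adversarial order, the prophet inequality gives the tight competitive ratio $0.5$. For a uniformly random order, known as the \emph{prophet secretary} problem, Esfandiari, Hajiaghayi, Liaghat, and Monemizadeh proved that $n$ explicit non-adaptive thresholds guarantee the ratio $1-(1+1/n)^{-n}$, which tends to $1-1/e\approx 0.63$.

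In this paper we give a short proof of their theorem, for the same thresholds and for every $n$. The proof is a backward induction.
\begin{itemize}
\item The hypothesis is that, given only that the algorithm reaches a step, its expected reward is at least the threshold of that step.
\item The induction step rests on one observation: when a number is deleted from the stream, the rejected numbers stay below their thresholds.
\end{itemize}
It uses no integrals, no sums over permutations, and no continuous arrival times.

The same argument also covers algorithms with few distinct thresholds, as well as negatively associated values.
\end{abstract}

\section{Introduction}

A seller who meets customers one after another must answer each offer before hearing the next. Optimal stopping theory measures the cost of this lack of foresight. Its threshold rules can be read as posted prices, a connection developed by Hajiaghayi, Kleinberg, and Sandholm~\cite{HKS07} and by Chawla, Hartline, Malec, and Sivan~\cite{CHMS10}. The model we study takes one assumption from each of two classical problems.

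\paragraph{Prophet Inequality.}
Independent non-negative values $X_1,\ldots,X_n$ with known distributions arrive in a fixed order, and the benchmark is $\OPT=\ex{\max_i X_i}$. Krengel, Sucheston, and Garling~\cite{KS78} showed that a stopping rule can earn $\OPT/2$, which is best possible. Samuel-Cahn~\cite{SC84} obtained this bound with one threshold, and Kleinberg and Weinberg~\cite{KW12} gave a short proof for the threshold $\OPT/2$.

\paragraph{Secretary Problem.}
Here nothing is known about the values, but their order is uniformly random. Skipping about $n/e$ of them and then taking the first record finds the largest with probability tending to $1/e$, and this is optimal~\cite{Dynkin63}.

\paragraph{Prophet Secretary.}
Esfandiari, Hajiaghayi, Liaghat, and Monemizadeh~\cite{EHLM} combined known distributions with a random order. Their main theorem says that a decreasing sequence of thresholds, computed from $n$ and $\OPT$ alone, has a guarantee that tends to $1-1/e$. This is the theorem we reprove.

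\subsection{Further Related Work}

\paragraph{Other Routes to $1-1/e$.}
The closest work, and the simplest earlier analysis of decreasing thresholds that we know, is due to Ehsani, Hajiaghayi, Kesselheim, and Singla~\cite[Section~2]{EHKS18}. They give each value an independent uniform arrival time $t\in[0,1]$ and use the threshold $(1-e^{t-1})\OPT$. This earns $(1-1/e)\OPT$ for every $n$. The threshold at a given step is then random, so their result does not cover the deterministic algorithm of~\cite{EHLM}.

Ehsani et al.\ also reach $1-1/e$ with a single threshold, set at a quantile of the maximum, and random tie-breaking. Correa, Saona, and Ziliotto~\cite{CSZ19} and Harb~\cite{Harb25} give further proofs for that rule. Correa et al.~\cite{CFHOV17} reach the same ratio with one threshold per distribution. These rules need more information than $\OPT$.

\paragraph{Beyond $1-1/e$.}
Azar, Chiplunkar, and Kaplan~\cite{ACK18} were the first to exceed $1-1/e$, using the lemmas of~\cite{EHLM} along the way. The ratio later rose to $0.669$~\cite{CSZ19}, $0.6724$~\cite{Harb25}, and $0.688$~\cite{CHLT25}. Among recent preprints, Feng, Jin, Wu, and Xiang~\cite{FJWX26} obtain $0.6902$ from $n$ and $\OPT$ alone, and Jiang, Li, Tang, and Wu~\cite{JLTW26} place the best non-adaptive ratio between $0.7221$ and $0.7223$. Both work with continuous arrival times and with algorithms other than the one considered here.

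\section{Our Contributions}

Let $X_1,\ldots,X_n$ be independent non-negative random variables with $0<\OPT<\infty$. Their distributions are otherwise arbitrary and may have atoms. Let $\pi$ be a uniformly random permutation of $[n]=\{1,\ldots,n\}$, independent of the values. The \emph{stream} is the sequence $X_{\pi_1},\ldots,X_{\pi_n}$, and its $k$th number arrives at step $k$. We study the competitive ratio $\ex{Y}/\OPT$ of the following algorithm from~\cite{EHLM}.

\begin{center}
\fcolorbox{black}{black!5}{\begin{minipage}{0.8\linewidth}
\textbf{Algorithm Prophet Secretary}\\
\textbf{Input:} Thresholds $\tau_1,\ldots,\tau_n$, fixed in advance, and the stream.\\
\textbf{Output:} A reward $Y$.
\begin{enumerate}
\item Stop at the first step $k$ with $X_{\pi_k}\ge\tau_k$ and return $Y=X_{\pi_k}$.
\item If there is no such step, return $Y=0$.
\end{enumerate}
\end{minipage}}
\end{center}

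Our main contribution is a short, self-contained proof of the next theorem.

\begin{theorem}[Esfandiari et al.~\cite{EHLM}]\label{thm:main}
Let $\alpha_n=\frac1{n+1}$, and let $\alpha_k=\frac{n\alpha_{k+1}+1}{n+1}$ for $k\in[n-1]$. With the thresholds $\tau_k=\alpha_k\cdot\OPT$, the algorithm satisfies $\ex{Y}\ge\alpha_1\cdot\OPT$. Moreover, $\alpha_1=1-(1+1/n)^{-n}$, which tends to $1-1/e$ as $n\to\infty$.
\end{theorem}

\begin{remark}
The ratio $1-1/e$ of~\cite{EHKS18} for fixed $n$ follows up to any $\epsilon>0$. As in~\cite{CSZ19}, pad the stream to a large length $N$ with zeros at random positions, and apply Theorem~\ref{thm:main} with $N$ in place of $n$.
\end{remark}

The theorem says that $\ex{Y}\ge\tau_1$. Our idea is to prove the same statement at every step: \emph{given that the algorithm reaches step $k$, its expected reward is at least $\tau_k$}. If this holds at step $k+1$, then the runs that pass step $k$ fall short of $\tau_k$ by at most $\tau_k-\tau_{k+1}$ on average. We only have to check that the runs that stop at step $k$ make up this shortfall.

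It is essential not to condition on the full history, as a dynamic program would. For example, let $X_1$ be $0$ or $2$ with equal probabilities and let $X_2=0$, so that $\OPT=1$ and $\tau_2=1/3$. If $X_1$ comes first and equals $0$, there is nothing left to win. Yet given only that step $2$ is reached, the expected reward is $2/3$.

\paragraph{Comparison with Earlier Proofs.}
The proofs in~\cite{EHLM} and~\cite{EHKS18} both split the reward into the threshold that is met (the revenue) and the excess over it (the utility). They express each part through the whole sequence of survival probabilities, and then arrange for these unknown probabilities to cancel. In~\cite{EHLM} this takes two propositions, five lemmas, and a corollary, and the dependence between steps is handled by summing products over partial permutations. In~\cite{EHKS18} the dependence is eased by moving to continuous time, which changes the algorithm. The revenue is then found by differentiating the survival probability and integrating by parts.

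Our proof drops two of these components. The induction looks at one step at a time, so the revenue is never computed. The dependence between steps is handled by an inclusion between two events of the original discrete process, so neither the counting nor the change of model is needed.

Some ingredients are inherited, although we prove all of them here. The one-step bound~\eqref{eq:stop} below appears in integral form in the proof of~\cite[Lemma~11]{EHLM}, and it is a random-order analogue of the estimate in~\cite{KW12}. Taking probabilities in our inclusion gives~\cite[Proposition~6]{EHLM}, and the informal explanation given there suggested the inclusion; see~\cite{CSZ19} for a refinement of that proposition. Comparing a run with one in which a participant is removed or moved is a familiar device, used for online matching by Devanur, Jain, and Kleinberg~\cite{DJK13} and for prophet secretary in~\cite{EHKS18}.

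\medskip
Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire proof of Theorem~\ref{thm:main}. In Section~\ref{sec:ext} we use the same argument to obtain the following extension.

\begin{theorem}\label{thm:blocks}
Suppose that $m$ divides $n$, and split the steps into $m$ consecutive blocks of equal length. Use the threshold $\beta_b\cdot\OPT$ throughout block $b$, where $\beta_b=1-\left(\frac m{m+1}\right)^{m+1-b}$. Then $\ex{Y}\ge\beta_1\cdot\OPT$. This remains true if $X_1,\ldots,X_n$ are only negatively associated.
\end{theorem}

For $m=n$ these are the thresholds of Theorem~\ref{thm:main}. For $m=2$ and every even $n$ we get the two-threshold ratio $5/9$, which the arXiv version of~\cite{EHLM} states and works out for $n=2$.

\section{Preliminaries}\label{sec:prelim}

We write $x^+=\max(x,0)$, and $\ex{Z;B}=\ex{Z\cdot\mathbf 1_B}$ for a random variable $Z$ and an event $B$. Let $T$ be the step at which the algorithm stops, with $T=n+1$ if it takes nothing. Set $\alpha_{n+1}=\tau_{n+1}=0$.

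For $i,k\in[n]$, delete $X_i$ from the stream and close the gap. Let $A_{i,k}$ be the event that, for every $j<k$, the $j$th number of this shortened stream is less than $\tau_j$.

\begin{proposition}\label{prop:delete}
Suppose that the thresholds are non-increasing. Then for all $i,k\in[n]$:
\begin{enumerate}
\item[(a)] $T>k$ implies $A_{i,k}$;
\item[(b)] the event $A_{i,k}$, the event $\pi_k=i$, and the value $X_i$ are mutually independent.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $j<k<T$, then the $j$th number of the shortened stream is either $X_{\pi_j}<\tau_j$ or $X_{\pi_{j+1}}<\tau_{j+1}\le\tau_j$.

(b) The event $A_{i,k}$ depends only on the other values and their relative order. In a uniform permutation, that order is independent of the position of $i$.
\end{proof}

\section{Backward Induction Gives the Ratio $1-\frac1e\approx0.63$}\label{sec:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
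The recurrence says that $1-\alpha_k=\frac n{n+1}(1-\alpha_{k+1})$ for $k\in[n]$. Hence $\alpha_k=1-\left(\frac n{n+1}\right)^{n+1-k}$. This gives the value and the limit of $\alpha_1$, and shows that the thresholds decrease. The recurrence can also be written as $\tau_k-\tau_{k+1}=(\OPT-\tau_k)/n$.

We prove that
\begin{equation}\label{eq:claim}
\ex{Y-\tau_k;\,T\ge k}\ \ge\ 0\qquad\text{for }k=n+1,n,\ldots,1.
\end{equation}
The case $k=1$ is the theorem. The case $k=n+1$ holds because $\tau_{n+1}=0$. Now let $k\in[n]$, and assume~\eqref{eq:claim} for $k+1$.

When $\pi_k=i$, deleting $X_i$ leaves the first $k-1$ numbers in place, so the algorithm reaches step $k$ exactly when $A_{i,k}$ occurs. It then stops if and only if $X_i\ge\tau_k$. Therefore
\begin{equation}\label{eq:stop}
\ex{Y-\tau_k;\,T=k}
\ =\ \sum_{i=1}^n\frac1n\,\prob{A_{i,k}}\,\ex{(X_i-\tau_k)^+}
\ \ge\ \prob{T>k}\,\frac{\OPT-\tau_k}{n}.
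\end{equation}
The equality uses Proposition~\ref{prop:delete}(b). The inequality uses Proposition~\ref{prop:delete}(a) and $\sum_i(X_i-\tau_k)^+\ge\max_iX_i-\tau_k$. On the other hand, the induction hypothesis gives
\begin{equation}\label{eq:pass}
\ex{Y-\tau_k;\,T>k}\ \ge\ \prob{T>k}\,(\tau_{k+1}-\tau_k)
\ =\ -\prob{T>k}\,\frac{\OPT-\tau_k}{n}.
\end{equation}
Adding~\eqref{eq:stop} and~\eqref{eq:pass} proves~\eqref{eq:claim} for $k$.
\end{proof}

\section{Few Thresholds and Negative Association Suffice}\label{sec:ext}

The values are \emph{negatively associated}~\cite{JP83} if $\ex{fg}\le\ex{f}\ex{g}$ whenever $f$ and $g$ are non-decreasing functions of disjoint sets of the $X_i$ and the expectations exist. Independent values have this property. The classical prophet inequality is known to hold under it; see Immorlica, Singla, and Waggoner~\cite[Appendix~B]{ISW20} and the references there. We use the property in the same way as they do. The permutation is still uniform and independent of the values.

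\begin{proof}[\bf Proof of Theorem~\ref{thm:blocks}]
We first check that the bound in~\eqref{eq:stop} still holds. The thresholds are non-increasing, so Proposition~\ref{prop:delete}(a), which involves no probability, applies. Once the relative order of the indices other than $i$ is fixed, the indicator of $A_{i,k}$ is a non-increasing function of their values. Applying negative association and averaging over that order gives
\[
\ex{(X_i-\tau_k)^+;\,A_{i,k}}\ \ge\ \prob{A_{i,k}}\,\ex{(X_i-\tau_k)^+}.
\]
The position of $i$ is independent of that order and the values taken together. So~\eqref{eq:stop} holds with ``$\ge$'' in place of its equality.

Now let $v_k=\frac1n\sum_{j=k}^n(\OPT-\tau_j)$ for $k\in[n+1]$, and let $\beta_{m+1}=0$. A whole block $b$ contributes $(1-\beta_b)\OPT/m=(\beta_b-\beta_{b+1})\OPT$ to such a sum. Thus $v_k=\tau_k$ at the first step of each block. Since $v_k$ decreases in $k$, we have $v_k\le\tau_k$ at every step. By~\eqref{eq:stop},
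\[
\ex{Y-v_k;\,T=k}\ \ge\ \ex{Y-\tau_k;\,T=k}\ \ge\ \prob{T>k}\,(v_k-v_{k+1}).
\]
Adding $\ex{Y-v_k;\,T>k}$ to both ends gives
\[
\ex{Y-v_k;\,T\ge k}\ \ge\ \ex{Y-v_{k+1};\,T\ge k+1}.
\]
The right side is zero for $k=n$, so backward induction yields $\ex{Y}\ge v_1=\beta_1\cdot\OPT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK18}
Y.~Azar, A.~Chiplunkar, and H.~Kaplan.
\newblock Prophet secretary: Surpassing the $1-1/e$ barrier.
\newblock In {\em EC}, 2018. arXiv:1711.01834.

\bibitem{CHMS10}
S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan.
\newblock Multi-parameter mechanism design and sequential posted pricing.
\newblock In {\em STOC}, 2010.

\bibitem{CHLT25}
Z.~Chen, Z.~Huang, D.~Li, and Z.~G. Tang.
\newblock Prophet secretary and matching: The significance of the largest item.
\newblock In {\em SODA}, 2025.

\bibitem{CFHOV17}
J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld.
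\newblock Posted price mechanisms for a random stream of customers.
\newblock In {\em EC}, 2017.

\bibitem{CSZ19}
J.~Correa, R.~Saona, and B.~Ziliotto.
\newblock Prophet secretary through blind strategies.
\newblock In {\em SODA}, 2019. arXiv:1807.07483.

\bibitem{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
\newblock Randomized primal-dual analysis of RANKING for online bipartite matching.
\newblock In {\em SODA}, 2013.

\bibitem{Dynkin63}
E.~B. Dynkin.
\newblock The optimum choice of the instant for stopping a Markov process.
\newblock {\em Sov. Math. Dokl.}, 4:627--629, 1963.

\bibitem{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
\newblock Prophet secretary for combinatorial auctions and matroids.
\newblock In {\em SODA}, 2018. arXiv:1710.11213.

\bibitem{EHLM}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
\newblock Prophet secretary.
\newblock {\em SIAM J. Discrete Math.}, 31(3):1685--1701, 2017.
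\newblock Statement numbers refer to arXiv:1507.01155, July 2015.

\bibitem{FJWX26}
Y.~Feng, Y.~Jin, X.~Wu, and X.~Xiang.
\newblock Mean-only prophet inequalities.
\newblock arXiv:2610.24711, 2026.

\bibitem{HKS07}
M.~Hajiaghayi, R.~Kleinberg, and T.~Sandholm.
\newblock Automated online mechanism design and prophet inequalities.
\newblock In {\em AAAI}, pages 58--65, 2007.

\bibitem{Harb25}
E.~Harb.
\newblock New prophet inequalities via Poissonization and sharding.
\newblock In {\em SODA}, 2025. arXiv:2307.00971.

\bibitem{ISW20}
N.~Immorlica, S.~Singla, and B.~Waggoner.
\newblock Prophet inequalities with linear correlations and augmentations.
\newblock In {\em EC}, 2020. arXiv:2001.10600.

\bibitem{JLTW26}
T.~Jiang, H.~Li, Z.~G. Tang, and X.~Wu.
\newblock Optimal non-adaptive algorithm for prophet secretary.
\newblock arXiv:2612.29565, 2026.

\bibitem{JP83}
K.~Joag-Dev and F.~Proschan.
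\newblock Negative association of random variables with applications.
\newblock {\em Ann. Statist.}, 11(1):286--295, 1983.

\bibitem{KW12}
R.~Kleinberg and S.~M. Weinberg.
\newblock Matroid prophet inequalities.
\newblock In {\em STOC}, 2012. arXiv:1201.4764.

\bibitem{KS78}
U.~Krengel and L.~Sucheston.
\newblock On semiamarts, amarts, and processes with finite value.
\newblock In J.~Kuelbs, editor, {\em Probability on Banach Spaces}, pages 197--266. Dekker, 1978.

\bibitem{SC84}
E.~Samuel-Cahn.
\newblock Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\newblock {\em Ann. Probab.}, 12(4):1213--1216, 1984.

\end{thebibliography}

\end{document}
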